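\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\HM}{\mathbb{H}}
\newcommand{\SM}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
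\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[Homogeneous almost quaternion-Hermitian manifolds]
{A short classification of homogeneous almost quaternion-Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Moroianu, Pilca and Semmelmann, the Wolf spaces, $\SM^2\times\SM^2$ and
$\SO(7)/\Un(3)$ are the only compact simply connected homogeneous spaces with non-zero Euler
characteristic which admit an invariant $\Sp(n)\Sp(1)$-structure. We give a short proof using only
textbook facts about roots. It rests on asking whether the weight with which a maximal torus rotates
the quaternionic structure is a root.

\medskip

\noindent 2020 {\it Mathematics Subject Classification}: Primary: 53C30, 53C15. Secondary: 53C35, 17B22.

\smallskip

\noindent {\it Keywords}: Almost quaternionic structures, Wolf spaces, subgroups of maximal rank,
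root systems.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^{4n},g)$ is almost quaternion-Hermitian if it is equipped with a rank 3
bundle of skew-symmetric endomorphisms of its tangent bundle having local frames $I,J,K$ with
\begin{equation}\label{quat}
I^2=J^2=-\id,\qquad K=IJ=-JI.
\end{equation}
The basic compact examples are the symmetric spaces found by Wolf \cite{w}, on which this bundle is
parallel. There is one for each compact simple Lie group $G$, namely the quotient of $G$ by the
normalizer of the three-dimensional subgroup attached to a highest root.

Homogeneous structures of this kind on spaces of non-zero Euler characteristic were classified by
Moroianu, Pilca and Semmelmann \cite{mps}, following the study of Clifford structures of higher rank
in \cite{mp}. The purpose of this note is to give a simpler proof of their result:

\begin{Theorem}[{\cite[Theorem 1.1]{mps}}]\label{main}
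Let $M=G/H$ be a compact simply connected homogeneous space with $\chi(M)\ne0$. There exists a
homogeneous almost quaternion-Hermitian structure on $M$ exactly when $M$ is one of the following:
\begin{itemize}
\item a Wolf space;
\item $\SM^2\times\SM^2$;
\item $\SO(7)/\Un(3)$.
\end{itemize}
\end{Theorem}

We begin with some comments on the proof in \cite{mps}, which is the only one we know of. It first
reduces the problem to simple groups, then treats $\mathrm{G}_2$ by going through its subgroups of
maximal rank, and then treats symmetric spaces with the help of \cite{ff}. For the remaining spaces
it examines four types of linear relations between weights. The last type splits into three
sub-cases, and one of these needs a further discussion of scalar products to bound the dimension.

Our argument runs as follows. A maximal torus of $H$ fixes one complex structure $I$ and rotates the
plane of $J$ and $K$ with some weight $\theta$. The weights of the $i$-eigenspace of $I$ are roots
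of $G$, and they come in pairs $\alpha,\alpha'$ with sum $\theta$. If $\theta$ is a root, the
$\theta$-string through $\alpha$ shows that $M$ is a Wolf space (Proposition~\ref{wolf}). If it is
not, then $\ip{\alpha}{\alpha'}\ge0$ for every pair. This inequality replaces the case analysis of
\cite{mps}. In the symmetric case it combines with the Jacobi identity to give $\dim M=4$
(Proposition~\ref{four}). In the non-symmetric case it forces $\theta$ to be a sum of three
orthogonal short roots, and these generate the root system of $\SO(7)$ (Proposition~\ref{seven}).
No preliminary reduction to simple groups is needed, and no list of subgroups or of symmetric spaces
is used.

Several ingredients are known, although we prove them again here. The pairing of the weights is
\cite[Proposition 3.1]{mps}, where $\theta$ is called $2\beta$; see also \cite[Proposition 3.3]{mp}
and, for general torus actions, \cite{gl}. The idea of using a relation between three weights in the
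non-symmetric case also comes from \cite{mps}, as does the structure on $\SO(7)/\Un(3)$, which was
studied in detail by Mart\'\i n Cabrera and Swann \cite{cs}. The recognition of a highest root from
its Cartan integers is due to Wolf \cite[Theorem 4.2]{w}; it is also used in the classification of
homogeneous 3-Sasakian manifolds in \cite{grs}. Finally, the cyclic sum in Proposition~\ref{four} is
an algebraic version of the classical Bianchi identity argument for quaternion-K\"ahler manifolds,
cf.\ \cite[Chapter 14]{besse}.

\section{Preliminaries}

As in \cite{mps}, $M=G/H$ is a simply connected quotient of a compact Lie group $G$, with
$\dim M>0$ and $\chi(M)\neq0$. We write $\g=\h\oplus\m$ for the orthogonal splitting of the Lie
algebra of $G$ given by an invariant scalar product, and make the usual reductions:
\begin{itemize}
\item $G$ is connected. Then so is $H$, because $M$ is simply connected.
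\item $\h$ acts faithfully on $\m$. This is achieved by dividing out the kernel of the action of $G$.
\item $H$ contains a maximal torus $T$ of $G$. By \cite{hs}, this is equivalent to $\chi(M)\ne0$.
\end{itemize}
The center of $\g$ lies in the Lie algebra $\ft\subset\h$ of $T$ and acts trivially on $\m$, so $\g$
is semi-simple. Being simply connected, $M$ is determined by the pair $(\g,\h)$.

\begin{Definition}\label{defi}
A {\em homogeneous almost quaternion-Hermitian structure} on $G/H$ consists of an $H$-invariant
scalar product $g$ on $\m$ and a subspace $Q\subset\End(\m)$ which is stable under conjugation by $H$
and is spanned by $g$-skew-symmetric endomorphisms $I,J,K$ satisfying \eqref{quat}.
\end{Definition}

Declare $I,J,K$ to be an oriented orthonormal basis of $Q$. The bases of $Q$ satisfying \eqref{quat}
are then exactly the oriented orthonormal ones, so conjugation defines a representation
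$\rho:H\to\SO(Q)\simeq\SO(3)$. Together with the identification $\so(3)\simeq Q$, it gives the data
of \cite[Definition 2.1]{mps}.

\begin{Remark}\label{metric}
In \cite{mps}, $g$ is the restriction of an invariant scalar product of $\g$. This makes no
difference to Theorem~\ref{main}. Indeed, every $H$-invariant scalar product on $\m$ has the form
$g(S\,\cdot,S\,\cdot)$ for an $H$-equivariant automorphism $S$, and $S^{-1}QS$ is compatible with it.
\end{Remark}

Let $\R$ be the root system of $\g^\CM$ with respect to $\ft^\CM$, and choose a root vector
$X_\alpha$ for each $\alpha\in\R$. The standard facts (R1)--(R4) which we use are listed in
Appendix~\ref{app}. We have $\R=\R(\h)\sqcup\W$, where $\R(\h)$ is the set of roots of $\h$ and $\W$
is the set of weights of $\m^\CM$. The pair $(\R,\R(\h))$ determines $(\g,\h)$, and hence $M$.

\begin{Lemma}\label{diff}
Every root of $\h$ is a difference of two elements of $\W$. In particular, if $\W$ lies in one
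irreducible component of $\R$, then $\R$ is irreducible.
\end{Lemma}

\begin{proof}
Let $\delta\in\R(\h)$. By faithfulness, $[X_\delta,X_\alpha]\ne0$ for some $\alpha\in\W$, and then
$\alpha+\delta\in\W$.
\end{proof}

\section{The classification}

Let $(g,Q)$ be a structure as in Definition~\ref{defi}. We extend all linear and bilinear maps
complex linearly. The torus $\rho(T)\subset\SO(Q)$ fixes a unit vector, so we may assume that $T$
fixes $I$ and rotates the plane of $J$ and $K$. Then $Q^\CM$ has a basis of weight vectors
\[
I,\qquad L_+:=\tfrac12(J-iK),\qquad L_-:=\tfrac12(J+iK),
\]
whose weights we denote by $0$, $\theta$ and $-\theta$ respectively.

Let $\m^\pm\subset\m^\CM$ be the $\pm i$-eigenspaces of $I$, and let $\PP$ be the set of weights of
$\m^+$. Since $\m^-=\overline{\m^+}$ and root spaces are one-dimensional,
\begin{equation}\label{split}
\W=\PP\sqcup(-\PP).
\end{equation}
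On $\m^+$ we have $K=-iJ$, that is, $L_+=0$ and $L_-=J$. The bilinear form
\[
\omega(x,y):=g(Jx,y)=g(L_-x,y),\qquad x,y\in\m^+,
\]
is skew-symmetric. It is non-degenerate because $J\bar x\in\m^+$ and $\omega(x,J\bar x)=g(x,\bar x)$.
For $A\in\ft^\CM$, the relation $[\ad_A,L_-]=-\theta(A)L_-$ and the invariance of $g$ give
\begin{equation}\label{conf}
\omega([A,x],y)+\omega(x,[A,y])=\theta(A)\,\omega(x,y).
\end{equation}

\begin{Lemma}\label{pair}
{\rm (i)} For every $\alpha\in\PP$, the vector $\alpha':=\theta-\alpha$ belongs to $\PP$, and it is
the only $\gamma\in\PP$ with $\omega(X_\alpha,X_\gamma)\ne0$. Moreover $\alpha'\ne\pm\alpha$; in
particular $\theta\ne0$.

{\rm (ii)} If $\delta\in\R(\h)$ and $\delta\ne\pm\theta$, then $\rho_*(X_\delta)=0$ and
$\ip{\theta}{\delta}=0$.
\end{Lemma}

\begin{proof}
(i) By \eqref{conf}, $\omega(X_\alpha,X_\gamma)=0$ unless $\alpha+\gamma=\theta$. The first assertion
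follows since $\omega$ is non-degenerate. We have $\alpha'\neq\alpha$ by skew-symmetry, and
$\alpha'\ne-\alpha$ by \eqref{split}.

(ii) The map $\rho_*:\h^\CM\to\so(Q)^\CM\simeq Q^\CM$ is $T$-equivariant, and its target has weights
$0,\pm\theta$. It therefore kills $X_\delta$, and hence also $[X_\delta,X_{-\delta}]$. Thus
$\theta([X_\delta,X_{-\delta}])=0$, which by (R2) means that $\ip{\theta}{\delta}=0$.
\end{proof}

The Wolf spaces can now be recognized directly.

\begin{Proposition}\label{wolf}
If $\theta$ is a root, then $M$ is a Wolf space.
\end{Proposition}

\begin{proof}
Neither $\theta$ nor $-\theta$ lies in $\PP$, since otherwise $0$ or $2\theta$ would be a root by
Lemma~\ref{pair}~(i). Hence $\theta\in\R(\h)$. The element $[\ad_{X_\theta},I]$ of $Q^\CM$ has weight
$\theta$, so it is a multiple of $L_+$ and vanishes on $\m^+$. In other words, $\ad_{X_\theta}$
preserves $\m^+$.

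Let $\alpha\in\PP$. If $\alpha+\theta$ were a root, it would thus lie in $\PP$ by (R2), and so would
$(\alpha+\theta)'=-\alpha$, contrary to \eqref{split}. On the other hand, $\alpha-\theta=-\alpha'$ is
a root. Therefore $\ip{\alpha}{\theta^\vee}\ge1$ by (R3). The same holds for $\alpha'$, and the two
numbers add up to $\ip{\theta}{\theta^\vee}=2$, so both equal $1$. Together with
Lemma~\ref{pair}~(ii), this gives
\begin{equation}\label{grading}
\ip{\gamma}{\theta^\vee}=
\begin{cases}
\pm1&\text{for }\gamma\in\W,\\
0&\text{for }\gamma\in\R(\h)\setminus\{\pm\theta\}.
\end{cases}
\end{equation}
In particular $\W$ lies in the irreducible component of $\theta$, so $\g$ is simple by
Lemma~\ref{diff}. By (R4), some long root $\gamma$ is not orthogonal to $\theta$. If $\theta$ were
short, we would get $|\ip{\gamma}{\theta^\vee}|>|\ip{\theta}{\gamma^\vee}|\ge1$, contradicting
\eqref{grading}. So $\theta$ is long, and is the highest root for a suitable ordering. By
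\eqref{grading}, $\R(\h)$ consists of $\pm\theta$ and the roots orthogonal to $\theta$. These are the
roots of the normalizer of the subalgebra $\spp(1)$ attached to $\theta$, so $M$ is the Wolf space
of $G$.
\end{proof}

Suppose now that $\theta=\alpha+\alpha'$ is not a root. Then (R3) yields the key inequality
\begin{equation}\label{key}
\ip{\alpha}{\alpha'}\ge0,\quad\text{or equivalently}\quad\ip{\theta}{\alpha}\ge|\alpha|^2,
\qquad\text{for all }\alpha\in\PP.
\end{equation}
By Lemma~\ref{pair}~(ii), all roots of $\h$ are orthogonal to $\theta$. In view of \eqref{split} and
\eqref{key}, it follows that
\begin{equation}\label{flag}
\PP=\{\gamma\in\R\mid\ip{\theta}{\gamma}>0\},\qquad
\R(\h)=\{\gamma\in\R\mid\ip{\theta}{\gamma}=0\}.
\end{equation}

\begin{Proposition}\label{four}
If $\theta$ is not a root and $(\PP+\PP)\cap\PP=\emptyset$, then $M$ is $\SM^2\times\SM^2$ or $\CP^2$.
\end{Proposition}

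\begin{proof}
No sum of two elements of $\PP$ is a root, since by \eqref{flag} it would lie in $\PP$. By
assumption, no difference of two elements of $\PP$ lies in $\pm\PP$. Hence $[\m^+,\m^+]=0$ and
$[\m^+,\m^-]\subset\h^\CM$. By Lemma~\ref{pair}~(ii), the root vectors of $\h$ act on $\m^\CM$ by
endomorphisms commuting with $Q$. If we extend $\theta$ by zero on these vectors, \eqref{conf}
therefore holds for all $A\in\h^\CM$.

Fix $\alpha\in\PP$ and put $A_x:=[x,X_{-\alpha}]\in\h^\CM$ for $x\in\m^+$. As $\m^+$ is abelian, the
Jacobi identity gives $[A_x,z]=[A_z,x]$ for $x,z\in\m^+$. Thus \eqref{conf} becomes
\[
\theta(A_x)\,\omega(y,z)=\omega([A_x,y],z)-\omega([A_z,x],y),\qquad x,y,z\in\m^+.
\]
Summing over the cyclic permutations of $x,y,z$, we obtain
\[
\theta(A_x)\,\omega(y,z)+\theta(A_y)\,\omega(z,x)+\theta(A_z)\,\omega(x,y)=0.
\]
Assume that there exists $\gamma\in\PP\setminus\{\alpha,\alpha'\}$, and take
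$(x,y,z)=(X_\alpha,X_\gamma,X_{\gamma'})$. By Lemma~\ref{pair}~(i), the last two terms vanish and
$\omega(y,z)\neq0$. Hence $\theta([X_\alpha,X_{-\alpha}])=0$, that is, $\ip{\theta}{\alpha}=0$,
contradicting \eqref{key}.

Consequently $\PP=\{\alpha,\alpha'\}$. Since $2\alpha$, $2\alpha'$ and $\alpha+\alpha'$ are not
roots, Lemma~\ref{diff} shows that $\R(\h)$ is either empty or equal to $\{\pm(\alpha-\alpha')\}$. In
the first case $\R$ is of type $\mathrm{A}_1\times\mathrm{A}_1$ and $M=\SM^2\times\SM^2$. In the
second, $\R$ is of type $\mathrm{A}_2$ and $M=\SU(3)/\Un(2)=\CP^2$.
\end{proof}

\begin{Proposition}\label{seven}
If $\theta$ is not a root and $(\PP+\PP)\cap\PP\ne\emptyset$, then $M=\SO(7)/\Un(3)$.
\end{Proposition}

\begin{proof}
Choose $\gamma_1,\gamma_2\in\PP$ with $\gamma_1+\gamma_2\in\PP$, and let
$\gamma_3:=(\gamma_1+\gamma_2)'\in\PP$. Then
\[
\theta=\gamma_1+\gamma_2+\gamma_3,\qquad
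\gamma_i'=\gamma_j+\gamma_k\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Since their pairwise sums are roots, the $\gamma_i$ are pairwise non-proportional and lie in one
irreducible component of $\R$. This component contains $\W$, because no element of $\W$ is orthogonal
to $\theta$. So $\R$ is irreducible by Lemma~\ref{diff}.

We first show that the $\gamma_i$ are orthonormal, up to a common factor. By \eqref{key},
\begin{equation}\label{three}
\ip{\gamma_i}{\gamma_j}+\ip{\gamma_i}{\gamma_k}\ge0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Thus one of the roots $\gamma_i+\gamma_j$, $\gamma_i+\gamma_k$ is strictly longer than $\gamma_i$. All
three $\gamma_i$ are therefore short, and we rescale so that $|\gamma_i|=1$. If $\R$ were of type
$\mathrm{G}_2$, the $\pm\gamma_i$ would be the vertices of a regular hexagon, so
$\gamma_1\pm\gamma_2\pm\gamma_3=0$ for some choice of signs. This would mean that $\theta=0$ or that
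$\gamma_i'=\gamma_i$ for some $i$, contrary to Lemma~\ref{pair}~(i). By (R4), all roots thus have
square length $1$ or $2$. For $i\ne j$, the bound $|\gamma_i+\gamma_j|^2\le2$ gives
$\ip{\gamma_i}{\gamma_j}\le0$, and then \eqref{three} forces $\ip{\gamma_i}{\gamma_j}=0$.

Next, we claim that $\PP$ consists of the three pairs $\gamma_i,\gamma_i'$. Suppose that
$\alpha,\alpha'$ is another pair. Since $|\gamma_i'|^2=2$, the numbers $\ip{\alpha}{\gamma_i'}$ and
$\ip{\alpha'}{\gamma_i'}$ are integers by (R3), and they are less than $2$ by the Cauchy--Schwarz
inequality. Their sum is $\ip{\theta}{\gamma_i'}=2$, so both equal $1$. From
$\gamma_1'+\gamma_2'+\gamma_3'=2\theta$ we get $\ip{\theta}{\alpha}=\frac32$. By (R3),
$\delta:=\gamma_1'-\alpha$ is a root, and $\ip{\theta}{\delta}=\frac12$. Now \eqref{flag} and
\eqref{key} give $|\delta|^2\le\frac12$, a contradiction.

Hence $\W=\{\pm\gamma_i\}\cup\{\pm(\gamma_i+\gamma_j)\}_{i\ne j}$. The non-zero differences of
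elements of $\W$ which are orthogonal to $\theta$ are the vectors $\gamma_i-\gamma_j$, $i\ne j$. All
of them are roots, as one sees by reflecting $\gamma_i+\gamma_j$ in $\gamma_j^\perp$. By
Lemma~\ref{diff} and \eqref{flag},
\[
\R(\h)=\{\gamma_i-\gamma_j\}_{i\ne j},\qquad
\R=\{\pm\gamma_i\}\cup\{\pm\gamma_i\pm\gamma_j\}_{i\ne j}.
\]
These are the roots of the pair $\uu(3)\subset\so(7)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\CP^2$ is the Wolf space of $\SU(3)$, Propositions \ref{wolf}, \ref{four} and \ref{seven} show
that only the listed spaces can occur.

Conversely, the listed spaces are simply connected and have isotropy groups of maximal rank (for
the Wolf spaces see \cite{w}; the other two are adjoint orbits). It remains to exhibit $Q$ in each
case. For a Wolf space, the ideal $\spp(1)\subset\h$ attached to the highest root acts on $\m^\CM$
with weights $\pm1$. So $\m$ is a sum of copies of the standard representation $\HM$, and we take
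$Q=\ad(\spp(1))|_\m$. For $\SM^2\times\SM^2$ we take the space $Q=\Lambda^2_+\m$ of self-dual
2-forms, which is invariant under all of $\SO(4)$.

For $\SO(7)/\Un(3)$, the splittings $\so(7)=\so(6)\oplus\RM^6$ and
$\so(6)=\uu(3)\oplus\Lambda^2\CM^3$ give $\m=\CM^3\oplus\Lambda^2\CM^3$. After identifying
$\Lambda^2\CM^3$ with $\CM^3$ by the cross product, the isotropy representation reads
\[
\iota(A)(u,v)=(Au,\det(A)\bar Av),\qquad A\in\Un(3).
\]
Put $I(u,v):=(iu,iv)$, $J(u,v):=(-\bar v,\bar u)$ and $K:=IJ$. These maps satisfy \eqref{quat} and are
skew-symmetric for the standard scalar product, which is $\Un(3)$-invariant. Moreover $\iota(A)$
commutes with $I$, and if $\det(A)=e^{it}$, then
\[
\iota(A)\,J\,\iota(A)^{-1}=\cos(t)\,J+\sin(t)\,K.
\]
Hence the span $Q$ of $I,J,K$ is $\Un(3)$-invariant.
\end{proof}

\appendix
\section{Root systems}\label{app}

Let $\R$ be the root system of a compact semi-simple Lie algebra $\g$ with Cartan subalgebra $\ft$.
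Roots and weights are viewed as linear forms on $\ft^\CM$ which are real on $i\ft$. Their scalar
product is any positive multiple of the one induced by the Killing form, and
$\alpha^\vee:=2\alpha/|\alpha|^2$. The following facts can be found in \cite[\S\S 8--11]{hum}.

\begin{itemize}
\item[(R1)] Root spaces are one-dimensional. The only multiples of $\alpha\in\R$ which are roots are
$\pm\alpha$, and the reflection in $\alpha^\perp$ preserves $\R$.

\item[(R2)] Let $\alpha,\gamma\in\R$ with $\alpha+\gamma\ne0$. Then $[X_\alpha,X_\gamma]$ is a
non-zero multiple of $X_{\alpha+\gamma}$ if $\alpha+\gamma\in\R$, and is zero otherwise. The bracket
$[X_\alpha,X_{-\alpha}]$ lies in $\ft^\CM$, and a weight vanishes on it if and only if it is
orthogonal to $\alpha$.

\item[(R3)] Let $\alpha,\gamma\in\R$ be non-proportional. The integers $k$ with
$\gamma+k\alpha\in\R$ form an interval $-p\le k\le q$, and $p-q=\ip{\gamma}{\alpha^\vee}$. In
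particular, $\gamma+\alpha\in\R$ if $\ip{\gamma}{\alpha}<0$, and $\gamma-\alpha\in\R$ if
$\ip{\gamma}{\alpha}>0$.

\item[(R4)] $\R$ is the union of mutually orthogonal irreducible components, one for each simple
ideal of $\g$. An irreducible root system has at most two root lengths; if there is only one, all
roots are called long. The long roots span the ambient space and form the Weyl group orbit of the
highest root. If there are two lengths, the ratio of their squares is $2$, except in type
$\mathrm{G}_2$, where it is $3$ and the short roots form a regular hexagon.
\end{itemize}

\end{document}
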